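# Terminal embeddings from near neighbor search: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherapanamjeri and Nelson proved that a Euclidean terminal embedding into dimension $O(\varepsilon^{-2}\log n)$ can be evaluated in sublinear time, even on queries chosen with full knowledge of the data structure. We give a short proof of a stronger statement. It uses approximate near neighbor search as a black box, needs no partitioning scheme, and preserves the time and space exponents of the black box. The main idea is that a difference of two Gaussian kernels detects a distorted distance, and this difference is a single inner product.

## 1. Introduction

Let $X\subset\mathbb R^d$ be a set of $n\ge2$ *terminals*. A *terminal embedding* is a map $f$ on $\mathbb R^d$ with $\|f(q)-f(x)\|=(1\pm\varepsilon)\|q-x\|$ for all $x\in X$ and all $q\in\mathbb R^d$. Elkin, Filtser and Neiman [EFN17] introduced the notion and obtained constant distortion. Mahabadi, Makarychev, Makarychev and Razenshteyn [MMMR18] obtained error $\varepsilon$ in dimension $O(\varepsilon^{-4}\log n)$. Narayanan and Nelson [NN19] improved the dimension to $O(\varepsilon^{-2}\log n)$. Cherapanamjeri and Nelson [CN24] then showed how to compute $f(q)$ in sublinear time.

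We use the definitions of [CN24]. The notation $O^*$ hides factors $\mathrm{poly}(1/\varepsilon)\,(nd)^{o(1)}$. Time and space count real operations and words. Put
$$T=\Big\{\tfrac{x-y}{\|x-y\|}: x\ne y\in X\Big\}.$$
A matrix $\Pi$ has *$\varepsilon$-convex hull distortion* if $\big|\|\Pi y\|-\|y\|\big|\le\varepsilon$ for all $y\in\operatorname{conv}T$.

A *$(\rho_1,\rho_2,c)$-ANN scheme* takes $N$ points in $\mathbb R^m$ and a radius $R$. It builds a randomized structure with space $O^*(mN^{1+\rho_1})$ and query time $O^*(mN^{\rho_2})$. For each *fixed* query that has a data point within distance $R$, it returns a data point within distance $cR$ with probability at least $0.99$. This probability is over both construction and query.

**Theorem 1.** *Let $\varepsilon\in(0,1)$ and $\rho_1,\rho_2\ge0$, and fix a constant $\beta\ge1$. Given $X$ and a $(\rho_1,\rho_2,1+\varepsilon/4096)$-ANN scheme, one can build a matrix $\Pi\in\mathbb R^{k\times d}$, with $k=O(\varepsilon^{-2}\log n)$, and a data structure such that the following hold with probability at least $1-n^{-\beta}$.*

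1. *$\Pi$ has $\varepsilon$-convex hull distortion.*
2. *For every $q\in\mathbb R^d$, with probability at least $1-n^{-\beta}$ over the query-time randomness alone, the structure returns $z\in\mathbb R^{k+1}$ with*
$$(1-\varepsilon)\|q-x\|\le\|z-(\Pi x,0)\|\le(1+\varepsilon)\|q-x\|\qquad\text{for all }x\in X.$$
3. *The query time is $O^*(d+n^{\rho_2})$.*
4. *The space is $O^*(dn^{1+\rho_1})$.*

### The best previous result

The main theorem of [CN24] gives conclusions 1 and 2. Besides a $(\rho_1,\rho_2,1+\Theta(\varepsilon))$-ANN scheme, it needs an "approximate partitioning" scheme with exponents $(\rho_3,\rho_4)$ and a parameter $\rho_{\rm rep}$. Its query time and space are
$$O^*\big(d+n^{\rho_2}+n^{\rho_4}+n^{\rho_4+(1+\rho_3-\rho_4-\rho_{\rm rep})\rho_2}\big)\quad\text{and}\quad O^*\big(dn^{1+\rho_1}(n^{\rho_{\rm rep}}+n^{\rho_3})\big).$$
Theorem 1 implies that theorem for every choice of these parameters. I know of no other proof of the full theorem. Feng et al. [F+25] obtain a different trade-off, for queries that have few terminals near them.

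By [ALRW17], ANN schemes exist whenever $c^2\sqrt{\rho_2}+(c^2-1)\sqrt{\rho_1}\ge\sqrt{2c^2-1}$. Taking $\rho_1=0$, $\rho_1=1$ or $\rho_2=0$ recovers the three trade-offs listed in [CN24]:

| Space | Query time |
|---|---|
| $O^*(nd)$ | $O^*(d+n^{1-\Theta(\varepsilon^2)})$ |
| $O^*(n^2d)$ | $O^*(d+n^{1-\Theta(\varepsilon)})$ |
| $O^*(dn^{O(1/\varepsilon^2)})$ | $O^*(d)$ |

### What is new

Both proofs improve a candidate image $z$ by repeatedly finding a violated constraint. In [CN24], the search is among normalized differences between the terminals and a center. One search structure per center would take quadratic space, and much of that proof is devoted to sharing centers.

We instead look for a terminal $x$ at which
$$e^{-\|q-x\|^2/s^2}-e^{-\|z-(\Pi x,0)\|^2/s^2}$$
is far from zero, for some scale $s$. This expression is the inner product of a vector depending only on $(q,z)$ with a vector depending only on $x$. Both vectors have constant length, and no center is involved. The table lists this simplification and three others.

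| Ingredient of [CN24] | Replacement |
|---|---|
| Approximate partitions, sampled centers, dense and sparse cases | The kernel difference (Lemma 3) |
| Partition tree and adaptive $(1+\varepsilon)$-nearest neighbor structure | One sorted list (Lemma 2) and a restart rule |
| Uniform theorem for ensembles of Johnson–Lindenstrauss sketches | One union bound in Lemma 3 |
| Minimax feasibility proof and ellipsoid method | Gradient descent, which also proves feasibility |

**Borrowed ideas.** The form of $z$ and the linear constraints in Section 6 come from [MMMR18, NN19]. Random Fourier features are due to Rahimi and Recht [RR07], and Christiani [Chr17] used them to move near neighbor problems to the sphere. Keeping about $d$ copies of a structure and sampling a few at query time is the method of [CN20, CN24]. The descent analysis is Zinkevich's [Zin03]; see [ZBKM19] for a related iterative method for Lipschitz extension. Lemma 2 is a data-dependent relative of Z-order search [Cha02]. As in [Har01], a crude approximation serves to remove the dependence on the aspect ratio.

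## 2. Preliminaries

Set
$$\gamma=\frac{\varepsilon}{64},\qquad \delta=\frac{\gamma}{64},\qquad \Lambda=nd,\qquad M=\frac{\Lambda^2}{\delta},\qquad \theta=M^{-\beta-2}.$$
The ANN scheme has approximation factor $1+\delta$, and $\log M=O^*(1)$.

Apart from Hoeffding's inequality, we use two standard facts about random matrices.

**Fact A** (matrix deviation inequality [LMPV17, Theorem 1.4]). *Let $\Pi\in\mathbb R^{k\times d}$ have independent $N(0,1/k)$ entries, let $S$ be a subset of the unit ball, and let $u\ge0$. With probability at least $1-e^{-u^2}$,*
$$\sup_{y\in S}\big|\|\Pi y\|-\|y\|\big|\le \frac{C}{\sqrt k}\Big(\mathbb E\sup_{y\in S}\langle g,y\rangle+u\Big),$$
*where $g\sim N(0,I_d)$ and $C$ is an absolute constant.*

**Fact B** (Johnson–Lindenstrauss with a short seed [CW09, Theorem 2.2]; see also [KN10]). *Let $0<\eta,\xi<1/2$. For a suitable $\ell=O(\eta^{-2}\log\frac1\xi)$, an $\ell\times D$ matrix $A$ with $O(\log\frac1\xi)$-wise independent uniform entries $\pm1/\sqrt\ell$ has the following property. For each fixed $y$, with probability at least $1-\xi$,*
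$$\big|\|Ay\|^2-\|y\|^2\big|\le\eta\|y\|^2.$$

Such a matrix is stored as a polynomial of degree $O(\log\frac1\xi)$ over a field of size $O(\ell D)$. Each entry costs one evaluation of the polynomial.

**The matrix $\Pi$.** Apply Fact A to $S=\operatorname{conv}T$. A linear function on $S$ attains its maximum on $T$, so the expectation is at most $\sqrt{2\ln|T|}\le2\sqrt{\ln n}$. Hence, for a suitable $k=O(\delta^{-2}\log n)$, with probability at least $1-n^{-\beta}/2$,
$$\big|\|\Pi y\|-\|y\|\big|\le\delta\qquad\text{for all }y\in\operatorname{conv}T.\tag{1}$$
This is the property that [CN24] imports from [NN19], and it gives conclusion 1. Fix such a $\Pi$, and write $\bar x=(\Pi x,0)$. By (1), $\|\bar x-\bar y\|=(1\pm\delta)\|x-y\|$ for $x,y\in X$.

**Bad terminals.** Given $q\in\mathbb R^d$ and $z\in\mathbb R^{k+1}$, call a terminal $x$ *$\eta$-bad* if
$$\big|\|z-\bar x\|^2-\|q-x\|^2\big|>\eta\|q-x\|^2.$$
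It suffices to find a $z$ with no $\varepsilon$-bad terminal.

**The kernel.** For $s>0$ define
$$K_s(a,b)=e^{-\|a-b\|^2/s^2},\qquad F_s(x)=K_s(q,x)-K_s(z,\bar x).$$
The mean value theorem gives three estimates.

- **(K1)** $K_s$ is $(1/s)$-Lipschitz in each argument.
- **(K2)** If $\alpha\ge0$, $0\le\eta\le\frac12$ and $|\alpha'-\alpha|\le\eta\alpha$, then $|e^{-\alpha}-e^{-\alpha'}|\le\eta\alpha e^{-\alpha/2}\le\eta$.
- **(K3)** If $\frac14\le\alpha\le1$ and $|\alpha'-\alpha|\ge\varepsilon\alpha$, then $|e^{-\alpha}-e^{-\alpha'}|\ge\varepsilon\alpha e^{-2\alpha}\ge\varepsilon/8=8\gamma$.

For (K3), note that the interval between $\alpha$ and $\alpha'$ contains a subinterval of $[0,2\alpha]$ of length $\varepsilon\alpha$.

## 3. Sorting the terminals

**Lemma 2.** *There are an ordering $x_1,\dots,x_n$ of $X$ and a deterministic structure of size $O(nd)$ with the following properties.*

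*(a) $\|x_l-x_{l+1}\|\le\Lambda\|x_i-x_j\|$ whenever $i\le l<j$.*

*(b) Given any $q$, the structure finds in time $O(d\log^2n)$ a terminal $p$ with $\|q-p\|\le3\Lambda\operatorname{dist}(q,X)$.*

*Proof.* Let $V_h$ be the set of $h$-th coordinates of terminals, and let $G=V_1\times\dots\times V_d\supseteq X$. A *gap* in coordinate $h$ is an interval between consecutive elements of $V_h$. There are fewer than $\Lambda$ gaps in all. List them by nonincreasing length. Encode each $a\in G$ by the bit string that records on which side of each gap it lies, and order $G$ lexicographically by these codes.

For distinct $a,b\in G$, let $\mu(a,b)$ be the length of the gap at which their codes first differ. This is a longest gap separating them. The lengths of all the separating gaps sum to $\|a-b\|_1$, so
$$\mu(a,b)\le\|a-b\|\le\Lambda\,\mu(a,b).$$
Any code between those of $a$ and $b$ shares their common prefix. So $\mu(a',b')\le\mu(a,b)$ for distinct $a',b'$ between $a$ and $b$, and therefore
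$$a\preceq a'\preceq b'\preceq b\quad\Longrightarrow\quad\|a'-b'\|\le\Lambda\|a-b\|.\tag{2}$$
Restricting the order to $X$ proves (a).

For (b), let $x^*$ be a terminal nearest to $q$, at distance $\Delta$. Find a nearest point $q'\in G$ to $q$ by binary search in each coordinate. Since $X\subseteq G$, we have $\|q-q'\|\le\Delta$ and $\|q'-x^*\|\le2\Delta$.

Next locate $q'$ among the sorted terminals by binary search. Its predecessor or its successor, allowing equality, lies between $q'$ and $x^*$. By (2), that terminal is within $2\Lambda\Delta$ of $q'$, and so within $3\Lambda\Delta$ of $q$. Return whichever of the at most two candidates is closer to $q$.

The codes are never written down. In each coordinate, the gaps separating two grid points form a contiguous range. A balanced tree storing subtree minima of list positions finds the earliest-listed gap of a range in time $O(\log n)$. Thus one comparison takes time $O(d\log n)$. ∎

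## 4. Searching at one scale

**Lemma 3.** *Let $\emptyset\ne Y\subseteq X$ and $s>0$. There is a randomized structure with space $O^*(d|Y|^{1+\rho_1})$ and query time $O^*(d+n^{\rho_2})$ that has the following property with probability at least $1-\theta$. For every pair $(q,z)$ such that*

*(i) $\|q-p\|\le Ms$ and $\|z-\bar p\|\le Ms$ for some $p\in X$, and*

*(ii) $|F_s(y)|\ge7\gamma$ for some $y\in Y$,*

*it returns a $\gamma$-bad terminal with probability at least $1-\theta$ over the query-time randomness.*

*Proof.* Pad vectors with zeros so that $q,z,x,\bar x$ all lie in $\mathbb R^D$, where $D=\max(d,k+1)=O^*(d)$.

**Rounding.** Round every coordinate of $q$ and $z$ to the nearest multiple of $\gamma s/\sqrt D$. Call the results $q'$ and $z'$, and let
$$F'(y)=K_s(q',y)-K_s(z',\bar y).$$
Each point moves by at most $\gamma s/2$, so $|F'-F_s|\le\gamma$ by (K1).

Let $\mathcal Q$ be the set of rounded pairs that arise from pairs satisfying (i) and (ii). By (i),
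$$|\mathcal Q|\le n\big(2M\sqrt D/\gamma+2\big)^{2D}=M^{O(D)}.$$
By (ii), every pair in $\mathcal Q$ has $\max_Y|F'|\ge6\gamma$.

Call an answer $y$ *successful* for $(q',z')$ if $|F'(y)|\ge3\gamma$. A successful answer has $|F_s(y)|\ge2\gamma$, so by (K2) it is $\gamma$-bad for the original pair $(q,z)$.

**Features.** Draw $A$ from Fact B with $\eta=\gamma/4$ and $\xi=1/(200n)$. Draw independent $g_1,\dots,g_m\sim N(0,2s^{-2}I_\ell)$, where $m=\lceil32\gamma^{-2}\ln(2/\xi)\rceil$. Define the unit vector
$$\phi(a)=m^{-1/2}\big(\cos\langle g_i,Aa\rangle,\ \sin\langle g_i,Aa\rangle\big)_{i\le m}\in\mathbb R^{2m}.$$
The map $\phi$ takes space $O^*(1)$ and is evaluated in time $O^*(d)$. For fixed $a$ and $b$,
$$\langle\phi(a),\phi(b)\rangle=\frac1m\sum_{i}\cos\langle g_i,A(a-b)\rangle.$$
Given $A$, the summands are independent with mean $e^{-\|A(a-b)\|^2/s^2}$. By Hoeffding's inequality, their average is within $\gamma/4$ of this mean, except with probability $\xi$. By Fact B and (K2), the mean is within $\gamma/4$ of $K_s(a,b)$, except with probability $\xi$. Thus
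$$\Pr\Big[\big|\langle\phi(a),\phi(b)\rangle-K_s(a,b)\big|>\gamma/2\Big]\le\frac1{100n}.\tag{3}$$

**One copy.** Draw $\phi$. With independent randomness, build an ANN structure of radius $R=\sqrt{4-10\gamma}$ on the points
$$\pm\Phi(y),\qquad \Phi(y)=\big(\phi(y),\phi(\bar y)\big),\quad y\in Y,$$
each labeled by the index of $y$. To answer $(q',z')$, query it with $\Psi=\big(\phi(q'),-\phi(z')\big)$ and return the label found. Since $m=O^*(1)$, a copy takes space $O^*(|Y|^{1+\rho_1})$ and time $O^*(d+n^{\rho_2})$.

Fix a pair in $\mathcal Q$. By (3) and a union bound, with probability at least $0.98$,
$$|\langle\Psi,\Phi(y)\rangle-F'(y)|\le\gamma\qquad\text{for all }y\in Y.$$
Suppose this holds. Then some $y$ has $|\langle\Psi,\Phi(y)\rangle|\ge5\gamma$. Since
$$\|\Psi\mp\Phi(y)\|^2=4\mp2\langle\Psi,\Phi(y)\rangle,$$
some stored point is within distance $R$ of $\Psi$. With probability at least $0.99$, the ANN structure returns a point at squared distance at most
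$$(1+\delta)^2R^2\le R^2+12\delta\le4-8\gamma.$$
Its label $y$ has $|\langle\Psi,\Phi(y)\rangle|\ge4\gamma$, and hence $|F'(y)|\ge3\gamma$. So a copy succeeds on each fixed pair in $\mathcal Q$ with probability at least $0.97$.

**All queries.** Build $L$ independent copies. For a fixed pair in $\mathcal Q$, let $\pi_j$ be the success probability of copy $j$ conditional on its construction. The $\pi_j\in[0,1]$ are independent and have mean at least $0.97$. By Hoeffding's inequality, their average is below $1/2$ with probability at most $e^{-L/4}$.

Choose $L=O(D\log M)=O^*(d)$ so that $|\mathcal Q|e^{-L/4}\le\theta$. Then, with probability at least $1-\theta$, the average is at least $1/2$ for all pairs in $\mathcal Q$ simultaneously.

At query time, run $\lceil\log_2(1/\theta)\rceil=O^*(1)$ copies, chosen independently and uniformly at random. Check each answer directly in time $O^*(d)$, and return one that is $\gamma$-bad, if there is one. Under (i) and (ii), each trial succeeds with probability at least $1/2$, so all of them fail with probability at most $\theta$. ∎

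## 5. Finding a distorted distance

Call a triple $(q,z,p)$ with $p\in X$ *anchored* if
$$0<\|q-p\|=\|z-\bar p\|\le3\Lambda\operatorname{dist}(q,X).$$

**Lemma 4 (the tester).** *There is a structure with space $O^*(dn^{1+\rho_1})$ that, given an anchored triple, returns either a $\gamma$-bad terminal or nothing, in time $O^*(d+n^{\rho_2})$. With probability at least $1-M^{-\beta}$ over its construction, the following holds for every anchored triple: if an $\varepsilon$-bad terminal exists, the structure returns nothing with probability at most $\theta$.*

*Proof.* Use the ordering of Lemma 2. For each $s\in\{2^j:j\in\mathbb Z\}$, let
$$Y_s=\bigcup\big\{\{x_l,x_{l+1}\}:\ s/M\le\|x_l-x_{l+1}\|\le Ms\big\}.$$
Each consecutive pair contributes to at most $2\log_2M+1$ sets. Hence $\sum_s|Y_s|=O(n\log M)$, and at most $M^2$ sets are nonempty.

Build the structure of Lemma 3 for each nonempty $Y_s$ at scale $s$, and keep these scales in a sorted list. The total space is
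$$O^*\Big(dn^{\rho_1}\sum_s|Y_s|\Big)=O^*(dn^{1+\rho_1}).$$
All the structures have the property in Lemma 3 with probability at least $1-M^2\theta=1-M^{-\beta}$.

Given $(q,z,p)$, put $r=\|q-p\|$. Query the $O(\log M)$ structures with $r/M\le s\le Mr$, and return any $\gamma$-bad terminal found. Condition (i) of Lemma 3 holds at all these scales. It remains to show that if $x$ is $\varepsilon$-bad, then (ii) holds at one of them.

**The scale.** Put $\tau=\|q-x\|$. Since the triple is anchored, $\tau\ge r/(3\Lambda)$. The triangle inequality through $p$ and $\bar p$ gives
$$\big|\|z-\bar x\|-\tau\big|\le2r+\delta\|x-p\|\le3r+\delta\tau.$$
If $r\le\delta\tau$, this is at most $4\delta\tau$, and $x$ is not $\varepsilon$-bad. So $\tau<r/\delta$.

Let $s$ be the power of two with $\tau\le s<2\tau$. Then $r/M\le s\le Mr$, and (K3) gives $|F_s(x)|\ge8\gamma$.

**The witness in $Y_s$.** Walk along the sorted list from $x$ toward $p$. Stop on reaching $p$, or just before the first step of length at least $s/M$. The stopping point $y$ satisfies $\|x-y\|\le ns/M$. By (K1),
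$$|F_s(x)-F_s(y)|\le\frac{\|x-y\|+\|\bar x-\bar y\|}{s}\le\frac{3n}{M}\le\gamma.$$
Thus $|F_s(y)|\ge7\gamma$. Since $F_s(p)=0$, we have $y\ne p$, so the next step has length at least $s/M$. By Lemma 2(a), its length is at most
$$\Lambda\|x-p\|\le\Lambda(\tau+r)\le4\Lambda^2s\le Ms.$$
Hence $y\in Y_s$, and (ii) holds. ∎

## 6. Proof of Theorem 1

Store $X$, $\Pi$ and the structures of Lemmas 2 and 4. This takes space $O^*(dn^{1+\rho_1})$, which is conclusion 4. The construction fails with probability at most $n^{-\beta}/2+M^{-\beta}\le n^{-\beta}$. Assume that it succeeds.

**The query algorithm.** Given $q$, find $p$ by Lemma 2(b). If $p=q$, output $\bar p$, which is correct by (1). Otherwise $q\notin X$. Set $w=0\in\mathbb R^k$ and repeat the following steps.

1. Put $r=\|q-p\|$, $\ v=(q-p)/r$, and $z=\big(\Pi p+rw,\ r\sqrt{1-\|w\|^2}\big)$.
2. Run the tester on $(q,z,p)$. If it returns nothing, output $z$ and stop. Otherwise let $x$ be the terminal it returns.
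3. *Restart.* If $\|q-x\|<r/2$, set $p\leftarrow x$ and $w\leftarrow0$.
4. *Gradient step.* Otherwise let $t=\pm(x-p)/\|x-p\|\in T$, with the sign chosen so that $\langle v,t\rangle\ge\langle w,\Pi t\rangle$. Replace $w$ by the point of the unit ball nearest to $w+\delta\,\Pi t$.

The triple is always anchored, because $\|z-\bar p\|=r$ and $r$ never increases. In particular $p$ is never bad, so $x\ne p$. Each restart at least halves $r$, so there are at most $\log_2(3\Lambda)$ restarts.

**Each gradient step uses a violated constraint.** We have
$$\|z-\bar x\|^2=r^2-2r\langle w,\Pi(x-p)\rangle+\|\Pi(x-p)\|^2,$$
$$\|q-x\|^2=r^2-2r\langle v,x-p\rangle+\|x-p\|^2.$$
By (1), the last terms differ by at most $3\delta\|x-p\|^2$. Put $\tau=\|q-x\|$. In a gradient step, $r\le2\tau$ and $\|x-p\|\le3\tau$. Since $x$ is $\gamma$-bad, subtracting the two identities gives
$$\gamma\tau^2<12\tau^2\big(\langle v,t\rangle-\langle w,\Pi t\rangle\big)+27\delta\tau^2.$$
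As $\gamma=64\delta$, it follows that
$$\langle v,t\rangle\ge\langle w,\Pi t\rangle+3\delta.\tag{4}$$

**There are few gradient steps.** Consider the first $J\ge1$ gradient steps made with a given $p$. Let the directions be $t_1,\dots,t_J$ and the iterates be $w_1=0,w_2,\dots,w_{J+1}$. Put $\sigma=\sum_it_i$, and choose a unit vector $u$ with $\langle u,\Pi\sigma\rangle=\|\Pi\sigma\|$. Since $\sigma/J\in\operatorname{conv}T$, (1) and (4) give
$$\sum_i\langle u,\Pi t_i\rangle=\|\Pi\sigma\|\ge\|\sigma\|-\delta J\ge\langle v,\sigma\rangle-\delta J\ge\sum_i\langle w_i,\Pi t_i\rangle+2\delta J.\tag{5}$$
Projection onto the unit ball does not increase the distance to $u$, and $\|\Pi t_i\|^2\le2$. Therefore
$$\|w_{i+1}-u\|^2\le\|w_i-u\|^2-2\delta\langle u-w_i,\Pi t_i\rangle+2\delta^2.$$
Summing over $i$ and using (5) gives $0\le1-4\delta^2J+2\delta^2J$. So $J\le1/(2\delta^2)$.

**Conclusion.** Whatever its random choices, the algorithm stops after at most
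$$\big(1+\log_2(3\Lambda)\big)\Big(1+\frac1{2\delta^2}\Big)$$
calls to the tester. This number is $O^*(1)$ and is at most $M^2$. The other work in each iteration takes time $O^*(d)$. This proves conclusion 3.

The guarantee of Lemma 4 holds for all anchored triples simultaneously, and each call uses fresh randomness. So, conditional on the earlier calls, each call returns nothing while an $\varepsilon$-bad terminal exists with probability at most $\theta$. Hence the output $z$ has no $\varepsilon$-bad terminal with probability at least $1-M^2\theta\ge1-n^{-\beta}$. Taking square roots gives conclusion 2. ∎
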